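\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}\newcommand{\Bc}{\mathcal B}\newcommand{\Sc}{\mathcal S}
\newcommand{\Qc}{\mathcal Q}\newcommand{\Nc}{\mathcal N}\newcommand{\Vc}{\mathcal V}
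\newcommand{\e}{\varepsilon}\newcommand{\g}{\gamma}\newcommand{\s}{\sigma}
\newcommand{\rs}{\mathsf r}\newcommand{\ress}{\mathsf r_{\mathsf{ess}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stepp}{\noindent{\bf $\bullet$}\quad}

\begin{document}

\title[The Klein-Gordon equation with time-modulated damping]{Optimal energy decay for the Klein-Gordon equation with time-modulated damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold, the decay rate given by a time-independent damping $b$ is the minimum of a spectral quantity and a geometric one. The former is responsible for overdamping. We show that oscillations of the damping can remove it completely: among all dampings $0\leq a(t,x)\leq b(x)$ the best rate is exactly the geometric quantity, and it is approached by smooth time-periodic dampings. In particular, in any dimension, every open set with the Geometric Control Condition carries non-negative dampings with arbitrarily large decay rate. Without geometric condition, we show for periodic dampings on $\R^d$ that a slow modulation in time improves the decay $t^{-1/2}$ to the optimal decay $t^{-1}$.
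\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

Let $M$ be a smooth, compact and connected Riemannian manifold of dimension $d\geq1$, with or without boundary. Let $m\geq0$, with $m>0$ if $\partial M=\emptyset$. Given a damping $a(t,x)\geq0$, we study the equation
\begin{equation}\label{KG}
\begin{cases}
\partial_t^2u-\Delta u+mu+a(t,x)\partial_tu=0,\quad t\geq0,\\
u|_{\partial M}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
It is enough to consider real solutions. The energy
\[
E(t):=\nr{\nabla u(t)}_{L^2}^2+m\nr{u(t)}_{L^2}^2+\nr{\partial_tu(t)}_{L^2}^2
\]
is the square of the norm of $(u(t),\partial_tu(t))$ in $\HH:=H^1_0(M)\times L^2(M)$, and it satisfies
\begin{equation}\label{dissip}
E(t_1)-E(t_2)=2\int_{t_1}^{t_2}\int_Ma\abs{\partial_tu}^2\,dx\,dt .
\end{equation}
The propagator $U_a(t):(u_0,u_1)\mapsto(u(t),\partial_tu(t))$ is therefore a contraction of $\HH$. We want to know how large one can make the decay rate
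\[
\g(a):=\liminf_{t\to+\infty}\Big(-\frac1t\ln\nr{U_a(t)}\Big).
\]

As usual, we assume that no geodesic has a contact of infinite order with $\partial M$, so that the generalized geodesics, run at unit speed, are given by a continuous flow (see \cite{BLR,Lebeau}). An open set $\omega\subset M$ satisfies the Geometric Control Condition if it meets every generalized geodesic of some fixed length. For a lower semicontinuous function $b:M\to[0,+\infty]$ we set
\[
C_T(b):=\inf_{x(\cdot)}\frac1{2T}\int_0^Tb(x(t))\,dt,\qquad C_\infty(b):=\sup_{T>0}C_T(b)=\lim_{T\to+\infty}C_T(b),
\]
where the infimum is over generalized geodesics. For a smooth and time-independent damping $b$, Lebeau \cite{Lebeau} proved that
\begin{equation}\label{lebeau}
\g(b)=\min\big(D(b),C_\infty(b)\big),
\end{equation}
where $-D(b)$ is the spectral abscissa of the generator.

The geometric term is proportional to the strength of the damping. The spectral term is not, and a strong damping creates slowly decaying modes. For instance, if $\partial M=\emptyset$ then no such damping does better than $\g(b)=\sqrt m$. Indeed, if the mean value of $b$ is at most $2\sqrt m$ then $C_\infty(b)\leq\sqrt m$. Otherwise, testing on constants, we see that the first eigenvalue of $-\Delta+m+s^2-sb$ vanishes for some $s\in]0,\sqrt m[$, and this gives a solution of the form $e^{-st}f(x)$.

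Many works have looked for the best damping in spite of this overdamping, mostly for the string (see \cite{CoxZuazua,Freitas}). Castro and Cox \cite{CastroCox} obtained arbitrarily large rates on an interval, with dampings which approach a singular profile at an endpoint (see also \cite{FHS}). Ghisi, Gobbino and Haraux \cite{GGH} obtained arbitrarily large rates in any dimension with a pulsating damping $a(t)$. Such a damping acts on the whole domain and does not couple the eigenmodes. For a localized action, the standard way to get large rates is to replace the damping by a non-local feedback, as in \cite{Komornik}. Geometric conditions under which a damping $a(t,x)$ gives some exponential decay can be found in \cite{LRLTT,Kleinhenz}.

For a periodic damping on $\R^d$, Royer \cite{Royer} showed that fast oscillations in space do not deteriorate the decay known from \cite{BurqJoly,Wunsch}. Our main result is that fast oscillations in space and time can improve it, to the point of erasing the spectral term from \eqref{lebeau}.

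\begin{theorem}\label{th-main}
Let $b:M\to[0,+\infty]$ be lower semicontinuous. We consider dampings such that
\begin{equation}\label{constraint}
0\leq a(t,x)\leq b(x),\qquad t\geq0,\ x\in M.
\end{equation}
\begin{enumerate}[(i)]
\item Every continuous damping with \eqref{constraint} satisfies $\g(a)\leq C_\infty(b)$.
\item For every $\g<C_\infty(b)$ there exist a smooth time-periodic damping with \eqref{constraint} and $C>0$ such that $\nr{U_a(t)}\leq Ce^{-\g t}$ for all $t\geq0$.
\item There exists a smooth damping with \eqref{constraint} such that $\g(a)=C_\infty(b)$.
\end{enumerate}
\end{theorem}

The optimal rate is thus reached by only weakening $b$, at times and places which do not depend on the initial condition. Taking $b=+\infty$ on $\omega$ and $b=0$ elsewhere, we obtain rapid stabilization by a localized damping.

\begin{corollary}\label{cor}
Let $\omega\subset M$ be an open set which satisfies the Geometric Control Condition. For every $\g>0$ there exists a smooth time-periodic damping $a\geq0$ which vanishes for $x\notin\omega$ and such that $\g(a)\geq\g$. If periodicity is not required, one can achieve $\g(a)=+\infty$.
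\end{corollary}

The assumption on $\omega$ is necessary, by the first statement of Theorem \ref{th-main}.

The mechanism is the following. The modes which decay more slowly than a given rate $\g<C_\infty(b)$ span a space of finite dimension, and we have to empty this space exactly, for all these modes at once. A weak and highly oscillating damping first copies a small part of the wave to high frequencies. We then damp only at the moments when the velocity of these copies is nearly zero. The copies survive, while the rest of the wave becomes much smaller than they are. Finally, a second oscillating damping brings the copies back to low frequencies, where they cancel what remains. Damping by well timed pulses is the idea of \cite{GGH}, and pulses which spare one quadrature of an oscillator are familiar from stroboscopic measurements \cite{BVT}. The use of second order terms to gain controllability is classical (see \cite{Coron}).

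Our argument uses the compactness of $M$. It applies to the torus, but we do not know whether Theorem \ref{th-main} holds for a periodic $b$ on $\R^d$. We also make no attempt to estimate the period of $a$ or the size of its derivatives.\\

Without geometric control, overdamping also occurs at high frequencies. For a damping $b(\eta x)$ on $\R^d$ with $b$ periodic, the decay given in \cite{Wunsch,Royer} is $t^{-1/2}$, with the loss of one derivative. On the two-dimensional torus some smooth dampings give $t^{-1+\e}$, but the characteristic function of a strip does not give better than $t^{-2/3}$ (see \cite{AL} and its appendix). Here again a modulation in time removes the obstruction, and the proof is much simpler.

\begin{theorem}\label{th-no-GCC}
Let $m>0$. Let $b\in L^\infty(\R^d)$ be non-negative, and bounded below by a positive constant on a nonempty, open and $\Z^d$-periodic set. There exist $K\geq1$ and $c>0$ such that for $\eta\geq1$ and $(u_0,u_1)\in H^2(\R^d)\times H^1(\R^d)$, the solution of \eqref{KG} on $\R^d$ with
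\[
a(t,x)=\frac K{K+t}\,b(\eta x)
\]
satisfies for all $t\geq0$
\begin{equation}\label{poly}
E(t)^{\frac12}\leq\frac c{1+t}\left(E(0)^{\frac12}+\frac{\nr{\Delta u_0}_{L^2}+\nr{\nabla u_1}_{L^2}}{\eta^2}\right).
\end{equation}
If $b$ vanishes on a tube around a line, then the factor $c/(1+t)$ cannot be replaced by $o(1/t)$ for any damping $0\leq a(t,x)\leq b(\eta x)$.
\end{theorem}

In Section \ref{sec-rate} we deduce Theorem \ref{th-main} from a result of simultaneous control by the damping. In Section \ref{sec-control} this result is reduced to two propositions, which are proved in Sections \ref{sec-transfer} and \ref{sec-storage}. Section \ref{sec-poly} contains the proof of Theorem \ref{th-no-GCC} and can be read independently.

\section{From a control result to the optimal decay rate}\label{sec-rate}

We denote by $\rs(V)$ and $\ress(V)$ the spectral radius and the essential spectral radius of (the complexification of) a bounded operator $V$ on $\HH$. A solution of \eqref{KG} with $a=0$ is called free. The global geometry of $M$ only enters through the following three classical facts, in which the mass is a harmless lower order term.

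\begin{proposition}\label{prop-known}
\begin{enumerate}[(i)]
\item {\rm(\cite{Lebeau,KochTataru})} If $b\geq0$ is smooth on $M$, then $\ress(U_b(1))\leq e^{-C_\infty(b)}$.
\item {\rm(\cite{BLR,Lebeau})} If $\omega$ satisfies the Geometric Control Condition, there exist $T_0,C>0$ such that every free solution satisfies $E(0)\leq C\int_0^{T_0}\nr{\partial_tu(t)}_{L^2(\omega)}^2dt$.
\item {\rm(\cite{Ralston,BLR,BurqGerard})} For every generalized geodesic $x:[0,T]\to M$ there exist free solutions $u_n$ of energy $1$ such that $u_n\to0$ in $L^\infty(0,T;L^2(M))$, and $\partial_tu_n\to0$ in $L^2$ outside any neighborhood of the graph of $x$ in $[0,T]\times M$.
\end{enumerate}
\end{proposition}

Let $b\geq0$ be smooth. We say that a function on $[0,T]\times M$ is \emph{elementary} if it is a finite sum of products of a bounded measurable function of $t$ and a smooth function of $x$. An \emph{admissible} damping is an elementary function $a$ with $0\leq a\leq b$. We denote by $\Vc$ the set of pairs $(U_a(T),T)$ with $T>0$ and $a$ admissible. If $(V,T)$ and $(V',T')$ belong to $\Vc$, then so does $(V'V,T+T')$.

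The main step in the proof of Theorem \ref{th-main} is that one admissible damping can send any subspace of finite dimension into its orthogonal complement.

\begin{theorem}\label{th-control}
Let $b\geq0$ be smooth with $C_\infty(b)>0$. Let $F$ be a subspace of $\HH$ of finite dimension. Then there exists $(W,T)\in\Vc$ such that $\innp{Ww}{w'}_\HH=0$ for all $w,w'\in F$.
\end{theorem}

Since $W$ is invertible, the slow modes that it empties are fed by other modes. One application of Theorem \ref{th-control} therefore only halves the distance to the optimal rate. This is why we need it for an arbitrary subspace $F$.

\begin{proof}[Proof of Theorem \ref{th-main}, assuming Theorem \ref{th-control}]
\stepp Let $a$ be continuous and satisfy \eqref{constraint}. Let $x$ and $u_n$ be as in Proposition \ref{prop-known}. For $\e>0$ we choose a smooth non-decreasing function $\alpha$ with $\alpha(0)=0$ and $\abs{2\alpha'(t)-a(t,x(t))}\leq\e$ on $[0,T]$. Then $e^{-\alpha}u_n$ solves \eqref{KG} with the source term
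\[
e^{-\alpha}\big((a-2\alpha')\partial_tu_n+(\alpha'^2-\alpha''-a\alpha')u_n\big),
\]
whose norm in $L^1(0,T;L^2)$ is at most $\e T+o(1)$. By the Duhamel formula, $\nr{U_a(T)}\geq e^{-\alpha(T)}-\e T$. We let $\e$ go to $0$ and optimize over $x$. This gives $\nr{U_a(T)}\geq e^{-TC_T(b)}$, and (i) follows.

\stepp For the other statements we can assume that $0<\g<C_\infty(b)$. The function $b$ is the increasing limit of continuous functions $b_n\geq0$. The generalized geodesics of length $T$ form a compact set, so $C_T(b_n)\to C_T(b)$ for all $T$, and hence $C_\infty(b_n)\to C_\infty(b)$. Each $b_n$ is in turn a uniform limit of smooth non-negative minorants. Thus, in the proof of (ii), we can assume that $b$ is smooth.

\stepp Let $\Vc_\g$ be the set of $(V,T)\in\Vc$ such that $\ress(V)<e^{-\g T}$. It contains $(U_b(1),1)$. We claim that
\[
\g_*:=\sup_{(V,T)\in\Vc_\g}\Big(-\frac1T\ln\rs(V)\Big)\geq\g .
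\]
Assume the contrary. We choose $\g_0<\g_*$ with $\g_0+\g>2\g_*$, then $(V,T)\in\Vc_\g$ with $\rs(V)<e^{-\g_0T}$, and $\g_1>\g$ with $\ress(V)<e^{-\g_1T}$. In $\{\abs\zeta\geq e^{-\g_1T}\}$ the spectrum of $V$ is a finite set of eigenvalues of finite multiplicity, invariant under conjugation. The corresponding Riesz projection $\Pi$ is an operator of finite rank on the real space $\HH$, and for $n\in\N$ we have
\[
\nr{V^n}\leq Ce^{-\g_0nT},\qquad\nr{V^n(1-\Pi)}\leq Ce^{-\g_1nT}.
\]
Theorem \ref{th-control}, applied to the sum of the ranges of $\Pi$ and $\Pi^*$, gives $(W,T')\in\Vc$ with $\Pi W\Pi=0$. We set $V_n=WV^n$ and $T_n=nT+T'$. Since $\ress(V_n)\leq\nr{V^n(1-\Pi)}$, we have $(V_n,T_n)\in\Vc_\g$ for $n$ large. Moreover
\[
V^nWV^n=V^n(1-\Pi)WV^n+V^n\Pi W(1-\Pi)V^n,
\]
so $\rs(V_n)^2\leq\nr{V_n^2}\leq C'e^{-(\g_0+\g_1)nT}$, with $C'$ independent of $n$. As $n\to\infty$ this yields $2\g_*\geq\g_0+\g_1$, a contradiction.

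\stepp We apply the claim with a slightly larger $\g$, and we take a power of the resulting operator. We obtain an admissible damping $a$ on some interval $[0,T]$ with
\begin{equation}\label{period}
\nr{U_a(T)}<e^{-\g T}.
\end{equation}
Two non-negative dampings satisfy $\nr{U_a(T)-U_{\tilde a}(T)}\leq\int_0^T\nr{a(t)-\tilde a(t)}_{L^\infty}dt$. After a truncation and a convolution in time, we can therefore assume that $a$ is smooth and vanishes near $t=0$ and $t=T$. Its periodic extension gives (ii).

\stepp Let $(\g_k)$ be a positive sequence increasing to $C_\infty(b)$, and let $a_k$ and $T_k$ be as above for $\g=\g_k$. We use $a_1$ during $n_1$ periods, then $a_2$ during $n_2$ periods, and so on. We set $t_k=n_1T_1+\dots+n_kT_k$ and choose $n_k$ such that $n_kT_k\geq k(t_{k-1}+T_{k+1})$. For $t\in[t_k,t_{k+1}]$, the complete periods of $a_k$ and $a_{k+1}$ in $[0,t]$ have total length at least $(1-1/k)t$. By \eqref{period} we get $\nr{U_a(t)}\leq e^{-\g_k(1-1/k)t}$. With (i), this proves (iii).
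\end{proof}

\section{Simultaneous control by the damping}\label{sec-control}

In this section and the next two we fix $b$ and $F$ as in Theorem \ref{th-control}. We choose $b_0\in]0,C_\infty(b)[$ and set
\[
\omega_0:=\{b>2b_0\},\qquad\omega_1:=\{b>b_0\}.
\]
Then $\omega_0$ satisfies the Geometric Control Condition. We fix a small strongly convex ball $B$ of diameter at most $1$, and $\chi\in C_0^\infty(\omega_0\setminus\partial M,[0,1])$ equal to $1$ on $B$. We also fix a non-negative $\rho\in C_0^\infty(]0,1[)$ with integral $1$.

Let $\Lambda=(-\Delta+m)^{1/2}$, with the Dirichlet condition. This operator commutes with complex conjugation. We identify $(u,v)\in\HH$ with $z=\Lambda u+iv\in L^2(M,\C)$. We write $\nr\cdot$ and $(\cdot,\cdot)$ for the norm and the Hermitian product of $L^2(M,\C)$, so that the inner product of $\HH$ becomes $\Re(\cdot,\cdot)$. The equation \eqref{KG} reads
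\begin{equation}\label{eq-z}
\partial_tz=-i\Lambda z-ia\Im z,
\end{equation}
and $U_a(t)$ is only $\R$-linear. The right-hand side of \eqref{eq-z} is symmetric for the bilinear form
\[
\Bc(z,z'):=\Re\int_Mzz'=(\Re z,\Re z')-(\Im z,\Im z').
\]
Hence, if $\check a(t)=a(T-t)$ is the reversal of a damping $a$ on $[0,T]$, we have
\begin{equation}\label{reversal}
\Bc\big(U_a(T)z,z'\big)=\Bc\big(z,U_{\check a}(T)z'\big).
\end{equation}

We can enlarge $F$ to make it nonzero and invariant under conjugation. Let $(w_1,\dots,w_N)$ be an orthonormal basis of $F$ over $\R$. We have to solve the $J:=N^2$ equations $\Bc(Ww_p,w_q)=0$. The real $N\times N$ matrices are endowed with their Euclidean norm.

The velocity of the free solution issued from $w_p$ is $v_p(t):=\Im(e^{-it\Lambda}w_p)$. For $L\geq1$ and a real function $g$ on $[0,L]\times M$, the first order effect on this solution of the damping $L^{-1}\rho(t/L)g$ is
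\[
I_p(g):=-\frac iL\int_0^L\rho(t/L)\,e^{-i(L-t)\Lambda}\big(g(t)v_p(t)\big)\,dt .
\]
Given $L$ and $\tau\in\R$, we say that $f$ is a \emph{$\tau$-quasimode} if
\[
\nr f\leq1\quad\text{and}\quad\nr{(\Lambda-\tau)f}\leq L^{-1}.
\]
Then $\Re f$ is also a $\tau$-quasimode. If $f'$ is a $\tau'$-quasimode and $\phi$ is a Lipschitz function, we have
\begin{equation}\label{quasi}
\abs{\tau-\tau'}\abs{(f,f')}\leq\frac2L,\qquad\nr{\phi(\Lambda)f-\phi(\tau)f}\leq\frac{\nr{\phi'}_\infty}L .
\end{equation}

The first proposition describes the copies made at high frequency by two oscillating dampings.

\begin{proposition}\label{prop-transfer}
There exist $c_0,r_0>0$ and, for each $\delta\in]0,1[$, a finite set $\Gamma\subset\R\setminus\{0\}$ with the following property. Let $L$ be large enough, and then let $\kappa$ be large enough. For every real $N\times N$ matrix $Z$ of norm $1$ there exist $\lambda\in[\kappa-r_0,\kappa+r_0]$ and real elementary functions $g,g'$ on $[0,L]\times M$, with $\abs g,\abs{g'}\leq\chi$, such that:
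\begin{enumerate}[(i)]
\item the vectors $f_p:=2\sqrt L\,I_p(g)$ and $f_p':=2\sqrt L\,I_p(g')$ have norms at most $2$;
\item there are $(\lambda+\tau)$-quasimodes $f_{p,\tau}$ and $f'_{p,\tau}$, for $\tau\in\Gamma\cup\{0\}$, with
\[
\Big\|f_p-\sum_\tau f_{p,\tau}\Big\|\leq2\delta,\qquad\Big\|f'_p-\sum_\tau f'_{p,\tau}\Big\|\leq2\delta;
\]
\item the matrix $Q_{pq}:=(\Re f_{p,0},\Re f'_{q,0})$ satisfies $\big|\sum_{p,q}Z_{pq}Q_{pq}\big|\geq c_0$.
\end{enumerate}
\end{proposition}

The second proposition provides a damping which preserves the real parts of the main terms $f_{p,0}$ and eliminates the rest. For $\s\in]0,1[$ we set
\begin{equation}\label{param}
\beta:=(\s/\pi)^J,\qquad T:=\frac1{\beta\sqrt\s},\qquad L:=\frac T\s .
\end{equation}
Given $\lambda_1,\dots,\lambda_J\in\R$, we denote by $\theta_\s$ the characteristic function of
\[
\big\{t\in\R\,:\,\dist(\lambda_jt,2\pi\Z)\leq\s\ \text{ for }1\leq j\leq J\big\}.
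\]

\begin{proposition}\label{prop-storage}
Let $\Gamma\subset\R\setminus\{0\}$ be finite. There exist $C,c>0$ with the following property. Let $\s$ be small enough, let $w_1^\flat,\dots,w_N^\flat\in\HH$, and then let $\kappa$ be large enough. Assume that $\abs{\lambda_j-\kappa^j}\leq r_0$ for $1\leq j\leq J$, and let $f_1,\dots,f_N\in\HH$ have norms at most $2J$. Then there exists $t_*\in[T,2T]$ such that $\Sc:=U_{\theta_\s b}(t_*)$ satisfies, for all $p$ and $j$:
\begin{enumerate}[(i)]
\item $\nr{\Im\Sc f_p}\leq C\s^{1/4}$;
\item $\abs{(\Re\Sc f_p,\psi)}\leq C\s^{1/4}$ if $\psi$ is a real $(\lambda_j+\tau)$-quasimode with $\tau\in\Gamma$;
\item $\abs{(\Re\Sc f_p-\Re f_p,\psi)}\leq C\s^{1/4}$ if $\psi$ is a real $\lambda_j$-quasimode;
\item $\|\Sc w_p^\flat\|+\|\check\Sc w_p^\flat\|\leq Ce^{-c/\sqrt\s}\|w_p^\flat\|$, where $\check\Sc$ is the propagator for the reversed damping on $[0,t_*]$.
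\end{enumerate}
\end{proposition}

We first check that these two statements give the control result. The point is that the copies are polynomially small in $\s$, while the bound in (iv) is exponentially small.

\begin{proof}[Proof of Theorem \ref{th-control}, assuming Propositions \ref{prop-transfer} and \ref{prop-storage}]
We will choose $\delta$ small, then $\s$ small, and then $\kappa$ large. The length $L$ is given by \eqref{param}. The constants in $O(\cdot)$ are independent of these parameters, and those in $O_\delta(\cdot)$ may depend on $\delta$.

\stepp For $j=1,\dots,J$ successively, we apply Proposition \ref{prop-transfer} with $\kappa^j$ instead of $\kappa$. We denote the resulting objects by $\lambda_j$, $g^j$, $g'^j$, $f_p^j$, $f_p'^j$, $Q^j$, etc. At step $j$ we take $Z$ orthogonal to $Q^1,\dots,Q^{j-1}$. Then $Q^j$ has norm at most $N$, and its distance to the span of the previous matrices is at least $c_0$. Therefore
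\[
\Qc:y\in\R^J\mapsto\sum_{j=1}^Jy_jQ^j
\]
is an isomorphism onto the real $N\times N$ matrices, and $\nr{\Qc^{-1}}=O(1)$.

\stepp Let $\e=L^{-2}$. For $y$ in the closed unit ball of $\R^J$ we define on $[0,L]\times M$
\[
a:=\frac\e L\rho(t/L)\Big(J\chi+\sum_{j=1}^Jg^j\Big),\qquad a'_y:=\frac\e L\rho(t/L)\Big(J\chi+\sum_{j=1}^Jy_jg'^j\Big).
\]
These dampings are admissible for $\s$ small, and their norms in $L^1(0,L;L^\infty)$ are at most $2J\e$. We set $w_p^\flat:=e^{-iL\Lambda}w_p+\e I_p(J\chi)$, which is $O(1)$ and depends neither on $\kappa$ nor on $y$, and $f_p:=\sum_jf_p^j$. By the Duhamel formula for \eqref{eq-z},
\begin{equation}\label{expansion}
\begin{aligned}
U_a(L)w_p&=w_p^\flat+\frac\e{2\sqrt L}f_p+O(\e^2),\\
U_{a'_y}(L)w_q&=w_q^\flat+\frac\e{2\sqrt L}\sum_{j=1}^Jy_jf_q'^j+O(\e^2).
\end{aligned}
\end{equation}

\stepp Let $\Sc$ be given by Proposition \ref{prop-storage} for these $w_p^\flat$, $\lambda_j$ and $f_p$. It does not depend on $y$. By statements (i), (ii) and (iii) of that proposition,
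\begin{align*}
\Bc(\Sc f_p,f_q'^j)
&=\sum_{\tau\in\Gamma\cup\{0\}}\big(\Re\Sc f_p,\Re f'^j_{q,\tau}\big)+O(\delta)+O_\delta(\s^{1/4})\\
&=\big(\Re f_p,\Re f'^j_{q,0}\big)+O(\delta)+O_\delta(\s^{1/4}).
\end{align*}
Up to $O(\delta)$, the vector $f_p$ is the sum of the $(\lambda_l+\tau)$-quasimodes $f^l_{p,\tau}$. By \eqref{quasi}, those with $(l,\tau)\neq(j,0)$ contribute $O_\delta(L^{-1})$. Thus
\begin{equation}\label{main-term}
\Bc(\Sc f_p,f_q'^j)=Q^j_{pq}+O(\delta)+O_\delta(\s^{1/4}).
\end{equation}

\stepp We set $W_y:=U_{\check a'_y}(L)\,\Sc\,U_a(L)$, so that $(W_y,2L+t_*)\in\Vc$. By \eqref{reversal},
\[
\Bc(W_yw_p,w_q)=\Bc\big(\Sc U_a(L)w_p,U_{a'_y}(L)w_q\big).
\]
We insert \eqref{expansion}. The terms which contain $w_p^\flat$ or $w_q^\flat$ are $O_\delta(e^{-c/\sqrt\s})$, by \eqref{reversal} and statement (iv). Hence
\[
\Bc(W_yw_p,w_q)=\frac{\e^2}{4L}\sum_{j=1}^Jy_j\Bc(\Sc f_p,f_q'^j)+O(\e^3)+O_\delta\big(e^{-c/\sqrt\s}\big).
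\]
With \eqref{main-term} we obtain the identity between matrices
\[
4L^5\big(\Bc(W_yw_p,w_q)\big)_{p,q}=\Qc y+\mathcal R(y),
\]
where $\mathcal R$ is continuous and, uniformly in $y$,
\[
\mathcal R(y)=O(\delta)+O_\delta\big(\s^{1/4}+L^{-1}+L^5e^{-c/\sqrt\s}\big).
\]
Since $L=\pi^J\s^{-J-3/2}$, we can choose $\delta$ and then $\s$ so that $-\Qc^{-1}\mathcal R$ maps the closed unit ball into itself. By the Brouwer Theorem it has a fixed point $y$. Then $\Bc(W_yw_p,w_q)=0$ for all $p$ and $q$.
\end{proof}

\section{Transfer to high frequencies}\label{sec-transfer}

Here we prove Proposition \ref{prop-transfer}. Let $\Sigma$ be the discrete set formed by the eigenvalues of $\Lambda$ and their opposites. We have, uniformly in $t\in\R$,
\[
v_p(t)=\sum_{\mu\in\Sigma}e^{-i\mu t}v_{p,\mu},\qquad\text{with}\quad\sum_{\mu\in\Sigma}\nr{v_{p,\mu}}^2=\frac12 .
\]
For $\mu>0$, the function $2iv_{p,\mu}$ is the projection of $w_p$ on $\ker(\Lambda-\mu)$, and $v_{p,-\mu}=\overline{v_{p,\mu}}$. In particular these functions are smooth.

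We begin by showing that every matrix is detected by high frequency waves which travel inside $B$.

\begin{lemma}\label{lem-WKB}
There exist $c_1,C_1>0$ and a finite set $\Sigma_0\subset\Sigma$ such that the following holds for $\kappa$ large. For every real matrix $Z$ of norm $1$ there exist $\mu,\mu'\in\Sigma_0$, $\ell\in[0,1]$ and smooth complex functions $\xi,\xi'$ on $M$, with $\abs\xi,\abs{\xi'}\leq\chi$, such that
\[
\Big|\sum_{p,q}Z_{pq}\big(e^{-i\ell\Lambda}(\xi v_{p,\mu}),\xi'v_{q,\mu'}\big)\Big|\geq c_1\quad\text{and}\quad\max_p\nr{(\Lambda-\kappa)(\xi v_{p,\mu})}\leq C_1 .
\]
\end{lemma}

\begin{proof}
\stepp The vectors $(v_{p,\mu}(x))_{1\leq p\leq N}$, for $\mu\in\Sigma$ and $x\in B$, span $\C^N$. Indeed this family is invariant under conjugation, so otherwise there would be real numbers $s_p$, not all zero, with $\sum_ps_pv_{p,\mu}=0$ on $B$ for all $\mu$. Unique continuation for eigenfunctions would then give $\sum_ps_pw_p=0$. Consequently, given $Z\neq0$, there exist $\mu,\mu'\in\Sigma$ such that the continuous function
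\[
K(x,x'):=\sum_{p,q}Z_{pq}v_{p,\mu}(x)\overline{v_{q,\mu'}(x')}
\]
does not vanish at some $(x_1,x_2)\in B\times B$ with $x_1\neq x_2$.

\stepp Let $\ell=\dist(x_1,x_2)$. We extend the geodesic from $x_1$ to $x_2$ slightly backwards, to a point $x_0\in B$, and we set $\varphi=\dist(x_0,\cdot)$. On $B\setminus\{x_0\}$ this function is smooth with $\abs{\nabla\varphi}=1$, and the flow $\Phi_s$ of $\nabla\varphi$ satisfies $\Phi_\ell(x_1)=x_2$. Let $X=\nabla\varphi\cdot\nabla+\frac12\Delta\varphi$. For $\alpha\in C_0^\infty(B\setminus\{x_0\})$ we have
\[
(\Lambda^2-\kappa^2)(e^{i\kappa\varphi}\alpha)=e^{i\kappa\varphi}\big(-2i\kappa X\alpha+\Lambda^2\alpha\big).
\]
We use this twice. Since $\abs{\Lambda-\kappa}\leq\kappa^{-1}\abs{\Lambda^2-\kappa^2}$, we see that $(\Lambda-\kappa)^2(e^{i\kappa\varphi}\alpha)$ is bounded in $L^2$. The identity $2\kappa(\Lambda-\kappa)=\Lambda^2-\kappa^2-(\Lambda-\kappa)^2$ then gives
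\begin{equation}\label{transport}
(\Lambda-\kappa)(e^{i\kappa\varphi}\alpha)=-ie^{i\kappa\varphi}X\alpha+O(\kappa^{-1}).
\end{equation}
If $\alpha$ is supported near $x_1$, the solution of $\partial_s\alpha_s=-X\alpha_s$ with $\alpha_0=\alpha$ is given for $s\in[0,\ell]$ by $\alpha_s=j_s\,\alpha\circ\Phi_{-s}$. Here $j_s$ is positive and does not depend on $\alpha$. By \eqref{transport} and the Duhamel formula,
\[
e^{-i\ell(\Lambda-\kappa)}(e^{i\kappa\varphi}\alpha)=e^{i\kappa\varphi}\alpha_\ell+O(\kappa^{-1}).
\]

\stepp We take $\xi=e^{i\kappa\varphi}\phi$ and $\xi'=e^{i\kappa\varphi}\phi'$, where $\phi$ and $\phi'$ are cut-off functions with values in $[0,1]$, equal to $1$ at $x_1$ and at $x_2$ respectively. As $\kappa\to+\infty$, the sum in the statement, multiplied by $e^{i\ell\kappa}$, converges to
\[
\int j_\ell(x)\,\phi(\Phi_{-\ell}x)\,\phi'(x)\,K(\Phi_{-\ell}x,x)\,dx .
\]
This is not zero if the supports are small enough. The second estimate follows from \eqref{transport}. The same choices work for all matrices close to $Z$, and we conclude by compactness of the unit sphere.
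\end{proof}

We have no information on the spectrum of $\Lambda$ in a given interval of length $1/L$. The frequency $\lambda$ will therefore be selected by an averaging argument.

\begin{proof}[Proof of Proposition \ref{prop-transfer}]
In this proof the constants $c$ and $C$ do not depend on $\delta$, $L$, $\kappa$ or $Z$.

\stepp Given $\delta$, we choose a finite set $\Sigma_1$ with $\Sigma_0\subset\Sigma_1\subset\Sigma$ such that
\[
\tilde v_p(t):=v_p(t)-\sum_{\zeta\in\Sigma_1}e^{-i\zeta t}v_{p,\zeta}
\]
has norm at most $\delta$ for all $p$ and $t$. We set $\Gamma=(\Sigma_1-\Sigma_1)\setminus\{0\}$. For $\nu\in\R$, a function $\xi$ on $M$ with $\abs\xi\leq1$ and $v\in C([0,L],L^2)$, we define
\[
A(\xi,\nu)v:=\frac1L\int_0^L\rho(t/L)\,e^{-i(L-t)(\Lambda-\nu)}\big(\xi v(t)\big)\,dt .
\]
By the Plancherel Theorem,
\begin{equation}\label{plancherel}
\int_\R\nr{A(\xi,\nu)v}^2d\nu\leq\frac CL\sup_t\nr{v(t)}^2 .
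\end{equation}
With the Schwartz function $R(s):=\int_0^1\rho(t)e^{-i(1-t)s}dt$ we also have
\begin{equation}\label{lobe}
A(\xi,\nu)\big(e^{-i\zeta t}v_{p,\zeta}\big)=e^{-i\zeta L}R\big(L(\Lambda-\nu-\zeta)\big)(\xi v_{p,\zeta}).
\end{equation}
Since $\Lambda\geq0$, this goes to $0$ as $\nu\to-\infty$. As $v_p$ is a uniform limit of finite sums of such terms, we get
\begin{equation}\label{nonres}
\sup_{\abs\xi\leq1}\nr{A(\xi,\nu)v_p}\xrightarrow[\nu\to-\infty]{}0 .
\end{equation}

\stepp Let $\mu,\mu',\ell,\xi,\xi'$ be given by Lemma \ref{lem-WKB}. For $\lambda\in\R$ we set $R_\lambda=R(L(\Lambda-\lambda))$ and
\[
G(\lambda):=\sum_{p,q}Z_{pq}\big(R_\lambda(\xi v_{p,\mu}),R_\lambda(\xi'v_{q,\mu'})\big).
\]
By the spectral theorem,
\[
\int_\R e^{-i\ell\lambda}G(\lambda)\,d\lambda=\frac1L\Big(\int_\R\abs{R(s)}^2e^{i\ell s/L}ds\Big)\sum_{p,q}Z_{pq}\big(e^{-i\ell\Lambda}(\xi v_{p,\mu}),\xi'v_{q,\mu'}\big).
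\]
Thus $\int\abs G\geq c/L$ for $L$ large. On the other hand, for $f$ in the domain of $\Lambda$,
\[
\int_\R\abs{\lambda-\kappa}^2\nr{R_\lambda f}^2d\lambda\leq\frac CL\big(\nr{(\Lambda-\kappa)f}^2+\nr f^2\big).
\]
Lemma \ref{lem-WKB} and the Cauchy-Schwarz inequality then give $\int\abs{\lambda-\kappa}\abs{G(\lambda)}d\lambda\leq C/L$. For a suitable constant $r_0$, it follows that
\begin{equation}\label{G-lower}
\int_{\kappa-r_0}^{\kappa+r_0}\abs{G(\lambda)}\,d\lambda\geq\frac cL .
\end{equation}

\stepp With $\tilde R(s)=(1+\abs s)\abs{R(s)}$ we set
\[
\Nc(\xi,\nu):=\sum_{p=1}^N\Big(\nr{A(\xi,\nu)v_p}^2+\frac{\nr{A(\xi,\nu)\tilde v_p}^2}{\delta^2}+\sum_{\zeta\in\Sigma}\big\|\tilde R\big(L(\Lambda-\nu-\zeta)\big)(\xi v_{p,\zeta})\big\|^2\Big).
\]
By \eqref{plancherel} and the spectral theorem, $\int\Nc(\xi,\nu)\,d\nu\leq C/L$. We compare this with \eqref{G-lower}. There exist a constant $c_0>0$ and $\lambda\in[\kappa-r_0,\kappa+r_0]$ such that, with $\nu=\lambda-\mu$ and $\nu'=\lambda-\mu'$,
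\begin{equation}\label{choice}
\abs{G(\lambda)}\geq4c_0n^2,\qquad\text{where}\quad n:=\big(L^{-1}+\Nc(\xi,\nu)+\Nc(\xi',\nu')\big)^{\frac12}.
\end{equation}

\stepp We define
\[
g(t,x):=\frac{\Re\big(ie^{i\nu(L-t)}\xi(x)\big)}{n\sqrt L},\qquad g'(t,x):=\frac{\Re\big(ie^{i\nu'(L-t)}\xi'(x)\big)}{n\sqrt L}.
\]
Since $n\sqrt L\geq1$ we have $\abs g,\abs{g'}\leq\chi$. Moreover
\[
f_p=2\sqrt L\,I_p(g)=\frac1nA(\xi,\nu)v_p-\frac1nA(\bar\xi,-\nu)v_p .
\]
The first term has norm at most $1$. By \eqref{nonres}, the second has norm at most $\delta$ for $\kappa$ large. For $\zeta\in\Sigma_1$ we let $f_{p,\zeta-\mu}$ be the vector \eqref{lobe} divided by $n$, and we set $f_{p,\tau}=0$ for the other values of $\tau$. By definition of $\Nc$, each $f_{p,\tau}$ is a $(\lambda+\tau)$-quasimode, and $\nr{A(\xi,\nu)\tilde v_p}\leq\delta n$. We proceed in the same way for $f'_p$. This proves (i) and (ii).

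Finally, \eqref{choice} says that $\big|\sum Z_{pq}(f_{p,0},f'_{q,0})\big|\geq4c_0$. We split $f_{p,0}$ and $f'_{q,0}$ into real and imaginary parts. One of the four resulting sums has modulus at least $c_0$. Multiplying $\xi$ or $\xi'$ by $i$ does not change $n$, so we can assume that it is the sum with the two real parts. This gives (iii).
\end{proof}

\section{A damping which spares the copies}\label{sec-storage}

It remains to prove Proposition \ref{prop-storage}. We need two lemmas. The first says that a wave whose velocity is small in the damping region at regularly spaced times is, on the whole manifold, close to a superposition of standing waves synchronized with these times.

\begin{lemma}\label{lem-discrete}
Let $h_1>0$ be small enough. There exist $k_1\in\N$ and $C>0$ such that for $h\in[h_1/2,h_1]$ and $z\in\HH$ we have
\[
\nr{\Im z}^2+\nr{\sin(h\Lambda)\Re z}^2\leq C\sum_{\abs k\leq k_1}\big\|\sqrt b\,\Im(e^{-ikh\Lambda}z)\big\|^2 .
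\]
\end{lemma}

\begin{proof}
We take $h_1$ smaller than the distance from $\omega_0$ to $M\setminus\omega_1$. The function $v(t)=\Im(e^{-it\Lambda}z)$ satisfies $v(t+s)+v(t-s)=2\cos(s\Lambda)v(t)$. By finite speed of propagation, for $\abs s\leq h$ we have
\begin{equation}\label{reflect}
\nr{v(t+s)+v(t-s)}_{L^2(\omega_0)}\leq2\nr{v(t)}_{L^2(\omega_1)}.
\end{equation}
Let $v_+(t)=v(t)+v(-t)$. For $t\in[0,h]$ we get $\nr{v_+(t)}_{L^2(\omega_0)}\leq2\nr{v(0)}_{L^2(\omega_1)}$. Now let $k\geq1$ and $t\in[kh,(k+1)h]$. Then $2kh-t\in[(k-1)h,kh]$, and \eqref{reflect} at the times $\pm kh$ gives
\[
\nr{v_+(t)}_{L^2(\omega_0)}\leq\nr{v_+(2kh-t)}_{L^2(\omega_0)}+2\nr{v(kh)}_{L^2(\omega_1)}+2\nr{v(-kh)}_{L^2(\omega_1)}.
\]
Let $T_0$ be given by Proposition \ref{prop-known} for $\omega_0$, and let $k_0\geq2T_0/h_1$ be an integer. By induction,
\[
\sup_{0\leq t\leq T_0}\nr{v_+(t)}_{L^2(\omega_0)}\leq2\sum_{\abs k\leq k_0}\nr{v(kh)}_{L^2(\omega_1)}.
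\]
But $v_+(t)=2\cos(t\Lambda)v(0)$ is the velocity of the free solution with initial condition $(0,2v(0))$. Since $b>b_0$ on $\omega_1$, the observability estimate yields
\[
\nr{v(0)}^2\leq C\sum_{\abs k\leq k_0}\|\sqrt b\,v(kh)\|^2.
\]
The same estimate for $e^{-ih\Lambda}z$ controls $v(h)$. Since $v(0)=\Im z$ and $v(h)=\cos(h\Lambda)\Im z-\sin(h\Lambda)\Re z$, the lemma follows with $k_1=k_0+1$.
\end{proof}

The second lemma says that a fixed wave only sees the mean value of a rapidly switched damping. The continuity argument goes back to \cite{BMS}.

\begin{lemma}\label{lem-average}
There exist $C,c>0$ such that the following holds. Let $\beta\in]0,1]$ and $T>0$, and let $\vartheta_n:[0,T]\to[0,1]$ converge weakly in $L^2(0,T)$ to the constant $\beta$. Then for $w\in\HH$ we have
\[
\limsup_{n\to\infty}\nr{U_{\vartheta_nb}(T)w}\leq Ce^{-c\beta T}\nr w .
\]
\end{lemma}

\begin{proof}
\stepp Let $z(t)=U_{\beta b}(t)w$. By the Duhamel formula we have $\|z(t)-e^{-it\Lambda}w\|^2\leq C\int_0^{T_0}\|\sqrt b\,\Im z\|^2$ for $t\in[0,T_0]$. With the observability from $\omega_0$ and \eqref{dissip}, we deduce that
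\[
\nr w^2\leq C\int_0^{T_0}\|\sqrt b\,\Im z(t)\|^2dt=\frac C{2\beta}\big(\nr w^2-\nr{z(T_0)}^2\big).
\]
Hence $\nr{U_{\beta b}(t)}\leq Ce^{-c\beta t}$, with constants independent of $\beta$.

\stepp Let $z_n(t)=U_{\vartheta_nb}(t)w$. For $t\in[0,T]$ we have
\[
\nr{z_n(t)-z(t)}\leq\nr b_\infty\int_0^t\nr{z_n(s)-z(s)}ds+\Big\|\int_0^t(\vartheta_n(s)-\beta)\,e^{is\Lambda}\big(b\Im z(s)\big)\,ds\Big\| .
\]
The map $s\mapsto e^{is\Lambda}(b\Im z(s))$ is continuous, hence a uniform limit of step functions, so the last term goes to $0$ uniformly in $t$. By the Gronwall Lemma, $z_n(T)\to z(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-storage}]
The constants may depend on $\Gamma$, but not on $\s$ or $\kappa$.

\stepp For $k\in\Z^J\setminus\{0\}$ we have $\abs{\sum_jk_j\lambda_j}\to\infty$ as $\kappa\to\infty$. By the Weyl criterion, the curve $t\mapsto(\lambda_jt)_j$ becomes equidistributed in $(\R/2\pi\Z)^J$. For fixed $\s$, and uniformly over intervals $I$ of bounded length, this gives
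\begin{equation}\label{equi}
\int_I\theta_\s\xrightarrow[\kappa\to\infty]{}\beta\abs I,\qquad\int_I\theta_{\s/2}\xrightarrow[\kappa\to\infty]{}2^{-J}\beta\abs I .
\end{equation}
In particular $\theta_\s$ and $\theta_\s(t_*-\cdot)$ converge weakly to $\beta$ on $[0,T]$, whatever the choice of $t_*\in[T,2T]$. Since $\beta T=\s^{-1/2}$ and the norm of a solution does not increase, Lemma \ref{lem-average} gives (iv).

\stepp We fix $h_1$ as in Lemma \ref{lem-discrete}, with $h_1\abs\tau\leq1$ for all $\tau\in\Gamma$. Starting from $3h_1/4$, we move to the nearest point of $2\pi\lambda_1^{-1}\Z$, then to the nearest point of $2\pi\lambda_2^{-1}\Z$, and so on. For $\kappa$ large, we reach after $J$ steps a point $h\in[h_1/2,h_1]$ such that
\[
\dist(\lambda_jh,2\pi\Z)\leq C\kappa^{-1},\qquad1\leq j\leq J .
\]
For $\kappa$ large we therefore have
\begin{equation}\label{step}
\theta_{\s/2}(t)\leq\theta_\s(t+kh)\ \text{ for }\abs k\leq k_1,\qquad\abs{\sin(h(\lambda_j+\tau))}\geq c\ \text{ for }\tau\in\Gamma .
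\end{equation}

\stepp Let $z_p(t)=U_{\theta_\s b}(t)f_p$ and
\[
P(t):=\sum_{p=1}^N\big(\nr{\Im z_p(t)}^2+\nr{\sin(h\Lambda)\Re z_p(t)}^2\big).
\]
For $\s$ small we have $T\geq k_1h_1$. For $t\geq T$ and $\abs k\leq k_1$, the Duhamel formula and \eqref{equi} give $\|z_p(t+kh)-e^{-ikh\Lambda}z_p(t)\|\leq C\beta$. Then, by Lemma \ref{lem-discrete},
\[
P(t)\leq C\sum_{p=1}^N\sum_{\abs k\leq k_1}\|\sqrt b\,\Im z_p(t+kh)\|^2+C\beta^2 .
\]
We multiply by $\theta_{\s/2}(t)$ and integrate. By \eqref{step} and \eqref{dissip},
\[
\int_T^{2T}\theta_{\s/2}\,P\,dt\leq C+C\beta^2\int_T^{2T}\theta_{\s/2}\,dt .
\]
By \eqref{equi} the last integral is at least $c\s^{-1/2}$. Thus there exists $t_*\in[T,2T]$ with $\theta_{\s/2}(t_*)=1$ and $P(t_*)\leq C\s^{1/2}$. This proves (i). For $\psi$ as in (ii), we use \eqref{step} and \eqref{quasi} to write
\[
c\abs{(\Re z_p(t_*),\psi)}\leq\abs{\big(\sin(h\Lambda)\Re z_p(t_*),\psi\big)}+\frac CL\leq C\s^{1/4}.
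\]

\stepp Let $\psi$ be a real $\lambda_j$-quasimode and $\Psi(t)=e^{-it\Lambda}\psi$. If $t\in[0,2T]$ and $\theta_\s(t)=1$, then \eqref{quasi} gives
\[
\nr{\Im\Psi(t)}\leq\nr{\Psi(t)-\psi}\leq\frac{2T}L+\big|e^{-it\lambda_j}-1\big|\leq3\s .
\]
This holds in particular for $t=t_*$. By \eqref{eq-z},
\[
\Re\big(z_p(t_*),\Psi(t_*)\big)-\Re(f_p,\psi)=-\int_0^{t_*}\theta_\s(t)\big(b\Im z_p(t),\Im\Psi(t)\big)\,dt .
\]
By \eqref{equi} the right-hand side is bounded by $C\s\beta T=C\s^{1/2}$. This proves (iii).
\end{proof}

The proofs of Theorems \ref{th-control} and \ref{th-main} are now complete.

\section{Decay without geometric control}\label{sec-poly}

In this last section we prove Theorem \ref{th-no-GCC}. We set $b_\eta(x)=b(\eta x)$ and $H=-\Delta+m$. It is proved in \cite{Wunsch} that if $\omega$ is nonempty, open and $\Z^d$-periodic, then
\[
\nr f_{L^2}\leq C\big(\nr{(-\Delta-\lambda)f}_{L^2}+\nr f_{L^2(\omega)}\big)
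\]
uniformly in $f\in H^2(\R^d)$ and $\lambda\in\R$. Rescaling as in \cite{Royer}, we obtain for $\eta\geq1$ and $\tau\in\R$
\begin{equation}\label{wunsch}
\nr f_{L^2}\leq C\big(\eta^{-2}\nr{(H-\tau^2)f}_{L^2}+\|\sqrt{b_\eta}\,f\|_{L^2}\big).
\end{equation}
We pass to an estimate in time by a Fourier transform, as in \cite{BurqZworski}.

\begin{proof}[Proof of Theorem \ref{th-no-GCC}]
No constant depends on $\eta$, and only those denoted by $C_K$ depend on $K$.

\stepp Let $D=E(0)^{1/2}+\nr{\Delta u_0}_{L^2}+\nr{\nabla u_1}_{L^2}$. The function $\partial_tu$ solves the damped equation with the source term $-(\partial_ta)\partial_tu$, and $\int_0^\infty\nr{\partial_ta}_{L^\infty}dt\leq\nr b_\infty$. Hence $\nr{\partial_t^2u(t)}_{L^2}\leq CD$ for all $t\geq0$.

\stepp Let $\phi\in C_0^\infty(]1,2[,[0,1])$ be nonzero. For $T\geq K$ we set $\phi_T(t)=\phi(t/T)$ and $w=\phi_Tu$. Then
\[
(\partial_t^2+H)w=S:=\phi_T''u+(2\phi_T'-\phi_Ta)\partial_tu .
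\]
In this step $\nr\cdot$ and $(\cdot,\cdot)$ refer to $L^2(\R^{1+d})$. On $[T,2T]$ we have
\[
\frac K{3T}b_\eta\leq a\leq\frac KTb_\eta,\qquad\abs{\partial_ta}\leq\frac K{T^2}b_\eta,
\]
so $\nr S^2\leq C_KE(T)/T$ and $\nr{\partial_tS}^2\leq C_KD^2/T$. We apply \eqref{wunsch} to the Fourier transform in time of $\partial_tw$, and we use \eqref{dissip}. This gives
\[
\nr{\partial_tw}^2\leq\frac C{\eta^4}\nr{\partial_tS}^2+C\|\sqrt{b_\eta}\,\partial_tw\|^2\leq\frac{C_KD^2}{\eta^4T}+C\Big(\frac TK+\frac1T\Big)E(T).
\]
We also have $(Hw,w)=\nr{\partial_tw}^2+(S,w)\leq\nr{\partial_tw}^2+C_KE(T)$. Since the energy does not increase,
\[
TE(2T)\leq C\big(\nr{\partial_tw}^2+(Hw,w)\big)+\frac CTE(T).
\]
Altogether,
\[
E(2T)\leq\Big(\frac CK+\frac{C_K}T\Big)E(T)+\frac{C_KD^2}{\eta^4T^2}.
\]
We fix $K$, and then $T_1\geq K$, so that the factor in front of $E(T)$ is at most $1/8$ for $T\geq T_1$. The numbers $e_n=(2^nT_1)^2E(2^nT_1)$ then satisfy $e_{n+1}\leq e_n/2+4C_KD^2/\eta^4$. Therefore $e_n\leq T_1^2E(0)+8C_KD^2/\eta^4$, and \eqref{poly} follows.

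\stepp For the optimality we use the usual quasimodes (see for instance \cite{AL}). Assume that $b$ vanishes on a tube with unit direction $e$, and that $0\leq a\leq b_\eta$. Let $t\geq1$ and $\lambda=C_0\eta^2t$, with $C_0$ large. Stretching a bump function along $e$, we find $\psi\in C_0^\infty(\R^d)$ such that
\[
b_\eta\psi=0,\qquad\nr\psi_{L^2}=1,\qquad\nr{\Delta\psi}_{L^2}\leq C\eta^2,\qquad\nr{e\cdot\nabla\psi}_{L^2}\leq\eta^2/\lambda .
\]
With $\tau=\sqrt{\lambda^2+m}$, the function $(s,x)\mapsto\tau^{-1}e^{i(\lambda e\cdot x-\tau s)}\psi(x)$ solves the damped equation up to a source term of norm at most $C\eta^2/\lambda$, and its velocity has norm $1$. If $C_0$ is large enough, the exact solution with the same initial condition satisfies $E(t)^{1/2}\geq1/2$. For this initial condition the parenthesis in \eqref{poly} is at most a constant times $t$. Taking the real or the imaginary part of this solution concludes the proof.
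\end{proof}

\end{document}
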